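# The limit set of the orbit-counting function of a non-hyperbolic algebraic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Everest, Miles, Stevens and Ward showed that a rotation on a compact group detects the limit points of the normalised orbit-counting function of an $S$-integer map. We prove that the set of limit points is always a point, a Cantor set of box dimension zero, or a single interval. In the Cantor case we prove the converse of their theorem, apart from at most finitely many limit values. There are no exceptions if only one prime is involved, or if the exponential of the entropy is a Pisot or Salem number. In the latter case, which includes all maps over $\mathbb Q$, limit points coming from different orbits of the rotation are algebraically independent.

## 1. Introduction

Let $K$ be a number field, with absolute values normalised for the product formula. Let $\xi\in K^\times$ not be a root of unity, and let $S$ be a finite set of finite places containing those where $|\xi|_v>1$. The *$S$-integer map* $T$ is the dual of multiplication by $\xi$ on the ring of $S$-integers. By [CEW], the number of fixed points of $T^n$ and the entropy $\log\Lambda$ are given by
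$$\operatorname{Fix}(n)=\prod_{v\in S\cup S_\infty}|\xi^n-1|_v,\qquad \Lambda=\prod_{v\in S\cup S_\infty}\max(1,|\xi|_v)>1 .$$
The number $\Lambda$ is algebraic, and we put $\alpha=1/\Lambda$. Let $\pi(N)$ count the closed orbits of length at most $N$. Let $\mathcal L$ be the set of limit points of the sequence
$$\Pi(N)=N\pi(N)/\Lambda^N .$$

Call $v\in S\cup S_\infty$ *neutral* if $|\xi|_v=1$. Let $P$ be the set of primes below the finite neutral places. The *detector group* $G$ is the closed subgroup of $\prod_{v\text{ neutral}}K_v^\times$ generated by $\xi$. We write $G$ additively, identify $n\in\mathbb Z$ with $\xi^n$, and write $\xi^x$ for the components of $x\in G$. Put
$$D(x)=\prod_{v\text{ neutral}}|\xi^x-1|_v,\qquad \Phi(x)=\sum_{t\ge0}\alpha^tD(x-t).$$
Then (see §2)
$$\Pi(N)=\Phi(N)+O(1/N),\qquad \mathcal L=\Phi(G).\tag{1}$$
We call the detector *exact* if $\Phi$ is injective. This means that, for $N_j\to\infty$, the sequence $\Pi(N_j)$ converges if and only if $\xi^{N_j}$ converges in $G$.

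### Previous results

Waddington [W] proved an almost periodic asymptotic formula for toral automorphisms. The main theorem of Everest, Miles, Stevens and Ward [EMSW] says that $\mathcal L$ is a compact subset of $(0,\infty)$, and that convergence of $\xi^{N_j}$ implies convergence of $\Pi(N_j)$. For $K=\mathbb Q$, $\xi=2$, $S=\{3\}$ they also obtain exactness, and transcendence of the upper and lower limits. They note that their method applies when $K=\mathbb Q$ and $|S|=1$, and leave open how far these phenomena extend.

The strongest later result I know is due to Byszewski, Cornelissen and Houben [BCH], following [BC]. It concerns *FAD-systems*, which include $S$-integer maps, endomorphisms of algebraic groups over $\overline{\mathbb F}_p$, and additive cellular automata. A FAD-system of entropy $\log\Lambda>0$ satisfies
$$\operatorname{Fix}(n)=\Lambda^n\Big(B(n)\prod_{j=1}^{\kappa}|\lambda_j^n-1|+O(e^{-cn})\Big),\qquad B(n)=r(n)\prod_{p\in P}|n|_p^{s_p(n)}p^{-\tau_p(n)/|n|_p}.\tag{2}$$
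Here $c>0$, the $\lambda_j$ have modulus one and are not roots of unity, and $P$ is a finite set of primes. The sequences $r>0$ and $s_p,\tau_p\ge0$ are periodic. The pair $(s_p,\tau_p)$ has period prime to $p$, and we omit $p$ from $P$ if this pair vanishes identically.

They prove the following.

- $\mathcal L$ is finite if $\kappa=0$ and $P=\emptyset$, and otherwise has the cardinality of the continuum.
- If $\kappa>0$, then $\mathcal L$ *contains* an interval.
- If $\kappa=0$, $P=\{p\}$ and $\tau_p=0$, then $\mathcal L$ is the union of a Cantor set and a finite set.

### New results

**Theorem A.** *Consider any system satisfying (2).*

1. *If $\kappa>0$, then $\mathcal L$ is a single non-degenerate closed interval.*
2. *If $\kappa=0$ and $P\neq\emptyset$, then $\mathcal L$ is a Cantor set. It can be covered by $O((\log1/\delta)^{2|P|})$ intervals of length $\delta$, so it has box dimension zero.*

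*For an $S$-integer map, $\mathcal L$ is therefore a point if there is no neutral place, an interval if some neutral place is Archimedean, and a Cantor set otherwise.*

In the interval case $G$ contains a circle, so the detector cannot be exact. The next two theorems concern $S$-integer maps in the Cantor case.

**Theorem B.** *There are only finitely many pairs $x\ne x'$ in $G$ with $\Phi(x)=\Phi(x')$. If $|P|=1$, then all the numbers $\Phi(x)$, and all the numbers $\Phi(x)-\Phi(x')$ with $x\neq x'$, are transcendental; in particular the detector is exact.*

**Theorem C.** *Suppose that $\Lambda$ is a Pisot number (integers included) or a Salem number. If $x_1,\dots,x_n\in G$ are distinct modulo $\mathbb Z$, then $\Phi(x_1),\dots,\Phi(x_n)$ are algebraically independent. In particular, the detector is exact and every limit point is transcendental.*

For $K=\mathbb Q$ and $\xi=a/b$ in lowest terms, $\Lambda=\max(|a|,|b|)$. So Theorem C covers every non-hyperbolic $S$-integer map over $\mathbb Q$ with $S$ finite. The hypothesis on the $x_i$ is necessary, since
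$$\Phi(x+n)=\alpha^n\Phi(x)+\sum_{0\le t<n}\alpha^tD(x+n-t)\qquad(n\ge 1)\tag{3}$$
and $D$ is rational-valued in the Cantor case.

One case is not fully settled. If $|P|\ge2$ and $\Lambda$ is neither Pisot nor Salem, I do not prove that the finite exceptional set in Theorem B is empty, or that all limit points are transcendental.

Theorem B uses the Subspace Theorem in the manner of Corvaja and Zannier [CZ]. See Nguyen [N] for a related criterion for nearly periodic series, whose conclusion is that the value is transcendental or lies in the ground field. Theorem C builds on the sparse-series method of Erdős and Straus [E] and of [BBCP], which Kaneko and collaborators developed for Pisot and Salem bases (see [KOT]). Our series are not sparse, and making them sparse destroys the positivity used in those works. Section 5 supplies a different non-vanishing argument.

## 2. Proof of Theorem A

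For a finite neutral place $v\mid p$, let $o_v$ be the order of $\xi$ in the residue field, and let $d_v=[K_v:\mathbb Q_p]$. The following fact is standard (see [EMSW, §5]).

$(*)$ If $o_v\nmid n$, then $|\xi^n-1|_v=1$. If $o_v\mid n$, then $|\xi^n-1|_v$ depends only on $\operatorname{ord}_pn$, and is a constant multiple of $|n|_p^{d_v}$ when $\operatorname{ord}_pn$ is large.

Hence $S$-integer maps satisfy (2), with $\kappa>0$ exactly when some neutral place is Archimedean.

Now assume only (2). The functions $r,s_p,\tau_p,B$ extend continuously to $\widehat{\mathbb Z}$. In this section only, let $G$ be the closure of $\{(\lambda_1^n,\dots,\lambda_\kappa^n,n):n\in\mathbb Z\}$ in $(\mathbb S^1)^\kappa\times\widehat{\mathbb Z}$. Put $D(z_1,\dots,z_\kappa,y)=B(y)\prod_j|z_j-1|$, and define $\Phi$ from $D$ as before.

Möbius inversion gives, for some $c'>0$,
$$\Pi(N)=\sum_{0\le t<N}\frac N{N-t}\,\alpha^tD(N-t)+O(e^{-c'N}).$$
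Since $0\le N/(N-t)-1\le t(t+1)/N$, this equals $\Phi(N)+O(1/N)$. Every half-line of integers is dense in $G$, so $\mathcal L=\Phi(G)$. The same computation proves (1) for the detector group. If there is no neutral place, then $D=1$ and $\mathcal L$ is a point.

**The case $\kappa>0$.** Let $G^0$ be the identity component of $G$. The character $z_1$ has infinite image, so it does not factor through the profinite group $G/G^0$. It therefore maps $G^0$ onto $\mathbb S^1$. Hence $D$ has a zero on every coset of $G^0$.

Suppose that $c\notin\Phi(G)$ lies between two values of $\Phi$; note that $c>0$. The set $U=\{\Phi>c\}$ is non-empty, open and closed, so it is a union of cosets of $G^0$. In any such coset choose $x$ with $D(x)=0$. By (3),
$$\Phi(x-1)=\Lambda\Phi(x)>c,$$
so the coset of $x-1$ also lies in $U$. Thus $U-1\subset U$. By density $U=G$, a contradiction.

So $\Phi(G)$ is an interval. It is not a point, because $D(x)=\Phi(x)-\alpha\Phi(x-1)$ is not constant.

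**The case $\kappa=0$, $P\neq\emptyset$.** Now $G=\widehat{\mathbb Z}$ and $D=B$. If $\mathcal L$ had an isolated point, $\Phi$ would be constant on a coset $x_0+M\widehat{\mathbb Z}$. By (3), the function $\sum_{0\le t<M}\alpha^tB(x-t)$ would be constant there too.

Fix $p\in P$. Choose $w\in\widehat{\mathbb Z}$ with $w_p=0$, with $(s_p,\tau_p)(w)\ne(0,0)$, and with $w_{p'}\notin\mathbb Z$ for the other primes $p'\in P$. Choose $0\le t_0<M$ with $x=w+t_0\in x_0+M\widehat{\mathbb Z}$. The function $B$ is positive and locally constant on the dense open set where all $P$-components are non-zero. So each summand with $t\ne t_0$ is constant near $x$. The summand with $t=t_0$ is not, since $B(w)=0$. This contradiction shows that $\mathcal L$ is perfect.

Given $n$, let $p^{e_p}$ be the least power of $p$ that is at least $n$. Prescribe $x$ modulo the periods of $r,s_p,\tau_p$ and modulo $\prod p^{e_p}$. There are $O(n^{|P|})$ choices. For each $p$, this determines $\operatorname{ord}_p(x_p-t)$ for all $0\le t<n$ with at most one exception. For that exception, prescribe $\min(\operatorname{ord}_p(x_p-t),Cn)$, where $C$ is a large constant. These data determine each $B(x-t)$ with $0\le t<n$ up to $O(\alpha^n)$.

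So $\mathcal L$ is covered by $O(n^{2|P|})$ intervals of length $O(\alpha^n)$. In particular it contains no interval, and it is a Cantor set. ∎

## 3. The detector group in the Cantor case

From now on, $T$ is an $S$-integer map in the Cantor case, $G$ is its detector group, and $B=D$. Put $q=\prod_{p\in P}p$ and $\mathbb Z_P=\prod_{p\in P}\mathbb Z_p$. Let $\mathcal M$ be the set of positive integers with all prime factors in $P$. Let $\omega$ be the part of $\operatorname{lcm}_v o_v$ that is prime to $q$.

The order of $\xi$ modulo $\mathfrak p_v^j$ is $o_v$ times a power of $p$, and it tends to infinity with $j$. Therefore
$$G=\mathbb Z/\omega\mathbb Z\times\mathbb Z_P,$$
with $\mathbb Z$ embedded diagonally. For $x=(u,y)$ we write $x_p=y_p$. We need three facts.

**(B1)** The non-zero values of $B$ have the form $1/m$ with $m\in\mathcal M$. The value $B(u,y)$ depends only on $u$ and the valuations $\operatorname{ord}_py_p$.

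**(B2)** With the convention $0^0=1$, we have $B(x)=r(x)\prod_p|x_p|_p^{s_p(x)}$. Here $r>0$ and the integer vector $s=(s_p)$ are locally constant. Moreover $0\le s_p(x)\le s_p(0)$ and $s_p(0)\ge1$, and $s(u,0)\ne s(0)$ for $u\ne0$.

**(B3)** There is an absolutely convergent expansion $B(u,y)=\sum_{m\in\mathcal M,\ m\mid y}c_m(u)$. If all the $\operatorname{ord}_pm$ are large, then
$$c_m(u)=r(u,0)\prod_p(1-p^{s_p(u,0)})\,|m|_p^{s_p(u,0)} .$$

Fact (B2) follows from $(*)$, where $s_p(x)$ is the sum of $d_v$ over the neutral $v\mid p$ with $x\in o_vG$. For the other two, let $n_v$ be the norm of $\mathfrak p_v$ and multiply the identities
$$|\xi^x-1|_v=1-\sum_{j\ge1}(n_v^{1-j}-n_v^{-j})\,\mathbf 1[\xi^x\equiv1\bmod \mathfrak p_v^j].$$
The congruences define open subgroups of $G$, and these have the form $U\times m\mathbb Z_P$. This gives (B1) and the expansion. The formula for $c_m(u)$ follows from (B2) by Möbius inversion.

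## 4. Proof of Theorem B

Let $K'\subset\mathbb R$ be a number field containing $\alpha$. Let $\Sigma$ be a finite set of its places, containing the Archimedean ones, such that $\alpha$ and the primes in $P$ are $\Sigma$-units. Put $\operatorname{ht}(x)=\sum_v\log^+|x|_v$.

In this section, quantities run through sequences along which a parameter $L$ tends to infinity, and we pass to subsequences freely. We use three classical results.

- **Subspace Theorem** (Schmidt, Schlickewei; [BG, §7.2]). Let $\mathbf x$ be a sequence of $n$-tuples of $\Sigma$-integers of height $O(L)$, with no infinite subsequence in a proper subspace. For each $v\in\Sigma$ fix independent linear forms $\ell_{v,1},\dots,\ell_{v,n}$ over $K'$. Then $\sum_{v,i}\log|\ell_{v,i}(\mathbf x)|_v\ge-o(L)$.
- **Unit equation theorem** (Evertse, van der Poorten–Schlickewei; [BG, §7.4]). If sequences of $\Sigma$-units satisfy a fixed non-trivial linear relation, then the ratio of two of them takes some value infinitely often.
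- **Pillai's theorem** [P]. For distinct primes $p,p'$ and fixed non-zero integers $a,b$, we have $|ap^k-bp'^{\,l}|\ge p^{k/2}$ for all large $k$ and all $l\ge0$.

**Lemma 1.** *Let $\eta$ be a sequence of $\Sigma$-integers with $\operatorname{ht}(\eta)\le AL$. Let $\varepsilon_1,\dots,\varepsilon_n$ be sequences of $\Sigma$-units of height $O(L)$. Let $c_1,\dots,c_n\in K'$ be constants, with $c_1\ne0$. Suppose that $|\varepsilon_1|\le e^{-(A+1)L}$, and that no ratio $\varepsilon_i/\varepsilon_1$ with $i>1$ takes a value infinitely often. Then $\theta=\eta+\sum c_i\varepsilon_i$ satisfies $|\theta|\ge e^{-(A+1)L}|\varepsilon_1|$ infinitely often.*

*Proof.* After passing to a subsequence and merging proportional terms, no ratio $\varepsilon_i/\varepsilon_j$ with $i\ne j$ takes a value infinitely often. So no fixed non-trivial linear relation among the $\varepsilon_i$ holds infinitely often.

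Suppose that the same is true of $(\eta,\varepsilon_1,\dots,\varepsilon_n)$. Apply the Subspace Theorem with the coordinate forms, replacing $\varepsilon_1$ by $\theta$ at the given real place. By the product formula, $\log|\theta/\varepsilon_1|+AL\ge-o(L)$, as required.

Otherwise $\eta=\sum a_i\varepsilon_i$ along a subsequence, with constants $a_i$. We may assume that the set of places with $|\varepsilon_1|_v>1$ is constant. If $a_1\ne0$, apply the Subspace Theorem to $(\varepsilon_i)$, replacing $\varepsilon_1$ by $\eta$ at those places. This gives $\operatorname{ht}(\eta)\ge\operatorname{ht}(\varepsilon_1)-o(L)$, which contradicts $\operatorname{ht}(\varepsilon_1)\ge(A+1)L$.

So $a_1=0$, and $\theta$ is a linear form in the $\varepsilon_i$ that involves $\varepsilon_1$. Replacing $\varepsilon_1$ by $\theta$ at the real place gives $\log|\theta/\varepsilon_1|\ge-o(L)$. ∎

**Proposition 2.** *Let $x,x',h,h'$ be sequences in $G$, with $h,h'\to0$ and $(h,h')\ne(0,0)$. Assume either that $h'=0$ throughout, or that $x,x'$ are constant and distinct. Let $L$ be the least of the numbers $p^{\operatorname{ord}_ph_p}$ and $p^{\operatorname{ord}_ph'_p}$, for $p\in P$. Let $\eta$ be a sequence of $\Sigma$-integers of height $O(L)$. Let each of $\mu,\mu'$ be zero or of the form $\alpha^t/m$ with $t\ge0$, $m\in\mathcal M$. Then*
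$$\big(\Phi(x+h)-\Phi(x)\big)-\big(\Phi(x'+h')-\Phi(x')\big)=\eta+\mu-\mu'\tag{4}$$
*holds only finitely often.*

*Proof.* Suppose that (4) holds throughout. We may assume that $h,h'$ have trivial component in $\mathbb Z/\omega\mathbb Z$. By symmetry we may assume that $L=p^k$, where $k=\operatorname{ord}_ph_p$ and $p$ is fixed. Put $k'=\operatorname{ord}_ph'_p\ge k$. The left side of (4) is $\sum_{t\ge0}\alpha^t(\delta(t)-\delta'(t))$, where
$$\delta(t)=B(x+h-t)-B(x-t),\qquad \delta'(t)=B(x'+h'-t)-B(x'-t).$$

*Step 1: three cases.* Suppose first that $k'>k$. The residues of $x_p$ and $x_p+h_p$ in $\mathbb Z/pL\mathbb Z$ are at distance at least $L$. We may replace $(x,h,x',h')$ by $(x+h,-h,x'+h',-h')$ and negate (4). So we may assume:

(I) $k'>k$, and $x_p,x'_p$ are at distance at least $L/2$ modulo $pL$.

Constancy of $x,x'$ will not be used in case (I).

If $k'=k$, then $x\ne x'$ are constant. Let $\rho$ be a residue of $x'_p-x_p$ modulo $L$ of least absolute value. By symmetry we may assume $\rho\le0$. Along a subsequence, one of the following holds:

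(II) $\rho\to-\infty$;

(III) $\rho$ is constant, so that $x'_p=x_p+\rho$.

*Step 2: test positions.* Fix a large integer $V$. Call $t\ge0$ a *test position* if $x-t$ has trivial component in $\mathbb Z/\omega\mathbb Z$, and
$$x_p-t\equiv p^{k+1}\pmod{p^{k+2}},\qquad x_{p'}-t\equiv p'^{\,V}\pmod{p'^{\,V+1}}\quad(p'\in P,\ p'\ne p).$$
These positions form a progression whose difference is a constant multiple of $L$. Put $\sigma=s_p(0)$ and $\varepsilon_t=L^{-\sigma}\alpha^t$. By (B2), at a test position
$$\delta(t)=cL^{-\sigma},\qquad c=r(0)(1-p^{-\sigma})\prod_{p'\ne p}p'^{\,-Vs_{p'}(0)}>0 .$$
In case (III) put $e=x'-\rho-x$, so that $e_p=0$. Then
$$\delta'(t+\rho)=c'L^{-s_p(e)},\qquad c'=r(e)(1-p^{-s_p(e)})\prod_{p'\ne p}\max(|e_{p'}|_{p'},p'^{\,-V})^{s_{p'}(e)} .$$

If $s_p(e)=\sigma$, then $c\ne\alpha^\rho c'$ for large $V$. Indeed, if $e=0$, then $c=c'$ and $\rho\ne0$. If $e\ne0$, then by (B2) some $p'\ne p$ has $e_{p'}\ne0$ or $s_{p'}(e)<s_{p'}(0)$, so $c'/c\to\infty$ as $V\to\infty$.

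Say that the two terms of $\alpha^t\delta(t)$ are *attached* to $t$. In case (III), the two terms of $-\alpha^{t+\rho}\delta'(t+\rho)$ are also attached to $t$. We have shown that the attached terms sum to $c_1\varepsilon_t$, or to $c_1\varepsilon_t+c_2L^j\varepsilon_t$, where $c_1\ne0$, $c_2$ and $j\ge1$ are constants.

*Step 3: truncation.* Let $\operatorname{ht}(\eta)\le AL$, and put $E=4|P|(|P|+1)+3$. Let $t_1,\dots,t_E$ be the first $E$ test positions with $\alpha^t\le e^{-(A+1)L}$. Choose a constant $C$ with $\alpha^{CL}\le e^{-(A+2)L}\varepsilon_{t_i}$ for all $i$.

By (B1), $\delta(t)=0$ unless $t\equiv x_{p'}$ modulo $p'^{\,\operatorname{ord}_{p'}h_{p'}}$ for some $p'\in P$ with $h_{p'}\ne0$. The same holds for $\delta'$. So, up to $O(\alpha^{CL})$, the left side of (4) is a sum of boundedly many terms $\pm B(w-t)\alpha^t$ with $t<CL$.

These terms fall into at most $4|P|$ *families*. A family is specified by one of the four choices $w=x,\ x+h,\ x',\ x'+h'$, together with one of the above progressions. Each progression has difference at least $L$.

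Add $\mu,\mu'$ to the list of terms, and discard all terms of size less than $\alpha^{CL}$. By (B1), the remaining terms are $\Sigma$-units of height $O(L)$. Enumerate them. Along a subsequence, the ratio of each term to each $\varepsilon_{t_i}$ is either constant or takes no value infinitely often.

By Lemma 1, (4) and the choice of $C$, each $\varepsilon_{t_i}$ must have constant ratio to some term that is not attached to $t_i$. These $E$ terms are distinct, because the ratios of the $\varepsilon_{t_i}$ tend to $0$ or $\infty$.

*Step 4: contradiction.* At least $|P|+2$ of these terms lie in one family. Write them as $\pm B(w-t_i')\alpha^{t_i'}$, and let $p'^{\,l}$ be the difference of the progression. The $t_i'$ differ by numbers $bp'^{\,l}$ with $0<|b|<C$, and $p'^{\,l}<CL$. So for each $p''\in P$, at most one index $i$ satisfies
$$\operatorname{ord}_{p''}(w_{p''}-t_i')>\operatorname{ord}_{p''}(p'^{\,l})+C .$$
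Two indices, say $i=1,2$, satisfy none of these inequalities. For them, (B2) gives
$$B(w-t_i')\gg p'^{\,-ls_{p'}(0)}.\tag{5}$$
Constancy of the ratios now gives $t_i'-t_i=O(\log L)$. Hence $(t_1-t_2)-(t_1'-t_2')=O(\log L)$, and Pillai's theorem forces $p'=p$.

If $w$ is $x$ or $x+h$, then $t_1'\equiv t_1\pmod L$. So $t_1'=t_1$ and the term is attached to $t_1$, a contradiction.

Otherwise $t_1'\equiv x'_p\pmod{p^{k'}}$. In case (I) this gives $|t_1'-t_1|\ge L/2$, which is impossible. In the other two cases it gives $t_1'=t_1+\rho$. In case (II), (5) shows that the ratio of the term to $\varepsilon_{t_1}$ has size $\gg\alpha^\rho\to\infty$. In case (III), the term is attached to $t_1$. Both are contradictions. ∎

*Proof of Theorem B.* Suppose that there are infinitely many pairs $x_n\ne x_n'$ with $\Phi(x_n)=\Phi(x_n')$. We may assume that they converge to $(x,x')$ and differ from it. Then $\Phi(x)=\Phi(x')$. Take $\eta=\mu=\mu'=0$ in Proposition 2.

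- If $x=x'$, use the base point $x_n$, with $h=x_n'-x_n$ and $h'=0$.
- If $x\ne x'$, use the base points $x,x'$, with $h=x_n-x$ and $h'=x_n'-x'$.

In both cases we get a contradiction.

Now let $P=\{p\}$. Suppose that $\beta=\Phi(x)$, or $\beta=\Phi(x)-\Phi(x')$ with $x\ne x'$, is algebraic. Choose $K'$ and $\Sigma$ so that $\beta$ is a $\Sigma$-integer. Take $h=\omega p^k$, and take $h'=0$ or $h'=h$ respectively. Then $L=p^k$. By (3),
$$\Phi(x+h)-\Phi(x)=(\alpha^h-1)\Phi(x)+\sum_{0\le t<h}\alpha^tB(x+h-t).$$
At most one $t$ in this sum has $|x_p+h-t|_p\le1/h$. Let $\mu$ be that term, or zero if there is none. The other coefficients are powers of $p$ between $L^{-O(1)}$ and $1$. Treat $x'$ in the same way. We obtain (4) for all $k$, with $\operatorname{ht}(\eta)=O(L)$, a contradiction. ∎

## 5. Proof of Theorem C

The idea is as follows. A product of boundedly many binomials $1-z^M$ makes the series $\sum_tB(x-t)z^t$ sparse on a long initial range. Given a polynomial relation of degree $d$, we omit the binomials belonging to $d$ "holes". Each hole leaves a long arithmetic progression of exponents. Only the top-degree part of the relation can fill the sum of all $d$ progressions. This produces an isolated non-zero block of terms, which is impossible in a Pisot or Salem base.

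By (3), it suffices to prove the following statement. If $y_1,\dots,y_\nu\in\mathbb Z_P$ are distinct modulo $\mathbb Z$, then the numbers
$$\beta_{j,u}=\Phi(u,y_j)\qquad(1\le j\le\nu,\ u\in\mathbb Z/\omega\mathbb Z)$$
are algebraically independent. Suppose that this fails, with $\nu$ minimal. Let $\Psi\in\mathbb Z[Y_{j,u}]$ be a non-zero polynomial, of degree $d_0$, that vanishes at $(\beta_{j,u})$.

### 5.1. Choice of scale

Let $\mathcal Y$ consist of the differences $y_j-y_{j'}\in\mathbb Z_P$ for $j\ne j'$, and the components $y_{j,p}\in\mathbb Z_p$. For $y\in\mathcal Y$, let $\langle y\rangle_n$ be the least absolute value of an integer congruent to $y$ modulo $q^n$. In $\mathbb Z_p$, this means modulo $p^n$.

**Lemma 3.** *There is an integer $C\ge2$ with the following property. For each integer $b\ge1$ there are arbitrarily large $k$ such that, with $X=q^k$, every $y\in\mathcal Y$ is of one of two kinds.*

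- **Far:** *$\langle y\rangle_n\ge2^{n/C-1}$ for $k\le n\le bk$.*
- **Near:** *$y\equiv a\pmod{X^b}$ for an integer $a$ with $|a|\le X^{1/2}$. If $y$ is a component $y_{j,p}$, then also $\operatorname{ord}_p(y-a)\notin(X^{1/2},X^{2b}]$.*

*Proof.* The sequence $\langle y\rangle_n$ is non-decreasing. Let $U_y=\{n:\langle y\rangle_{n+1}>\langle y\rangle_n\}$. For $n\in U_y$, the minimisers at levels $n$ and $n+1$ differ by at least $2^n$, so $\langle y\rangle_{n+1}\ge2^{n-1}$.

Choose a maximal subset $\mathcal Y_0\subset\mathcal Y$ such that $U=\bigcup_{y\in\mathcal Y_0}U_y$ misses intervals $[n_0,n_1)$ with both $n_0$ and $n_1/n_0$ arbitrarily large. By maximality there is $C\ge2$ such that $U\cup U_y$ meets $[n/C,n)$ for all $y\notin\mathcal Y_0$ and all large $n$.

Take an interval $[n_0,n_1)$ missed by $U$, with $n_0$ large and $n_1>Cb(4b)^{|\mathcal Y|}n_0$. Each $y\in\mathcal Y_0$ is congruent modulo $q^{n_1}$ to an integer $a_y$ with $|a_y|\le q^{n_0}$. For the values $k=Cn_0(4b)^i$, $0\le i\le|\mathcal Y|$, the intervals $(X^{1/2},X^{2b}]$ are disjoint. So for one of these $k$, every $y\in\mathcal Y_0$ is near. If $y\notin\mathcal Y_0$ and $k\le n\le bk$, then $U_y$ meets $[n/C,n)$. So such $y$ are far. ∎

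Put $h=3d_0+1$ and $b_0=0$. Choose integers $b_1,\dots,b_{d_0+2}$ with
$$2^{b_i/C}\ge q^{\,b_{i-1}+h+3}.\tag{6}$$
Apply Lemma 3 with $b=b_{d_0+2}$, and put
$$X_i=X^{b_i},\qquad N=kX_{d_0+1}.$$
From now on $k\to\infty$ through the values given by the lemma, and implied constants do not depend on $k$. By (6), $2^{bk}>2N$, and every far $y$ satisfies
$$\langle y\rangle_{b_ik}\ge X_{i-1}X^{h+2}\qquad(1\le i\le d_0+2).\tag{7}$$
In particular, $\langle y\rangle_{bk}>N$ for far $y$. It follows, for both kinds of component, that
$$\operatorname{ord}_p(y_{j,p}-t)<bk\qquad(X^{1/2}<t<N).\tag{8}$$
For $0\le t\le X^{1/2}$, each such valuation is at most $X^{1/2}$ or exceeds $N^2$.

By (B2), each number $B(u-t,y_j-t)$ with $0\le t<N$ is therefore either at least $e^{-O(X^{1/2})}$ or less than $\alpha^N$. The second case occurs only for $t\le X^{1/2}$.

Let $F_{j,u}(z)$ be the polynomial $\sum_{0\le t<N}B(u-t,y_j-t)z^t$ with the coefficients less than $\alpha^N$ deleted. By (B1), these polynomials have a common denominator $e^{O(X^{1/2})}$. Also
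$$F_{j,u}(\alpha)=\beta_{j,u}+O(\alpha^N).$$

### 5.2. Eliminating near pairs

Write $j\sim j'$ if $j=j'$ or $y_j-y_{j'}$ is near. This is an equivalence relation, since far differences have $\langle y\rangle_{bk}>N$. Each class has a representative $j^*$ such that its members satisfy
$$y_j\equiv y_{j^*}+\rho_j\pmod{X^b},\qquad0\le\rho_j\le X^{1/2}.$$
Passing to a subsequence, we may assume that the set $J$ of representatives is constant. For $j\notin J$ we have $\rho_j\to\infty$, because the $y_j$ are distinct modulo $\mathbb Z$.

By (8) and (B1), for $j\notin J$,
$$F_{j,u}\equiv A_{j,u}(z)+z^{\rho_j}F_{j^*,u-\rho_j}\pmod{z^N},\qquad\deg A_{j,u}\le2X^{1/2}.$$
Evaluating at $\alpha$ shows that $A_{j,u}(\alpha)\to\beta_{j,u}$.

In $\Psi$, substitute $A_{j,u}(z)+z^{\rho_j}Y_{j^*,u-\rho_j}$ for $Y_{j,u}$, for each $j\notin J$. At $z=\alpha$, the result converges coefficientwise to the polynomial obtained from $\Psi$ by setting $Y_{j,u}=\beta_{j,u}$ for $j\notin J$. This limit is non-zero by minimality of $\nu$. It has a zero, so it is not constant.

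Now delete the monomials in $Y$ whose coefficients vanish at $z=\alpha$. We obtain a polynomial $\sum_\gamma C_\gamma(z)Y^\gamma$ in the variables with $j\in J$. Its degree $d$ in $Y$ satisfies $1\le d\le d_0$, and we may assume that $d$ is constant. Every non-zero $C_\gamma$ has degree $O(X^{1/2})$ and satisfies $C_\gamma(\alpha)\ne0$. Moreover
$$\sum_\gamma C_\gamma(\alpha)F(\alpha)^\gamma=O(\alpha^N).\tag{9}$$
From now on all indices $j$ lie in $J$, so all differences $y_j-y_{j'}$ with $j\neq j'$ are far.

### 5.3. Making the series sparse

Let $\mathcal G=\{m^k:m\in\mathcal M,\ q\mid m\}$. For a fixed integer $c$ and large $k$,
$$\text{only }O(1)\text{ elements of }\mathcal G\text{ are at most }X^c,\text{ and all the others exceed }kX^c.\tag{10}$$
For $m\in\mathcal M$, let $m^+$ be the least multiple of $m$ in $\mathcal G$. Then $m^+\le mX$.

For $1\le i\le d$, define the *hole* $\mathcal A_i$ and the set $\mathcal G_i$ by
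$$\mathcal A_i=\{m\in\mathcal M:\ qX_i\mid m,\ m^+\le X_iX^h\},$$
$$\mathcal G_i=\{M\in\mathcal G\setminus\mathcal A_i:\ X_i\mid M,\ M\le X_iX^{h+1}\}.$$
These sets are pairwise disjoint by (6). Also, $m\in\mathcal A_i$ if and only if $m^+\in\mathcal A_i$. Let $\mathcal G_0$ be the set of $M\in\mathcal G$ with $M\le X_{d_0+1}$ that lie in none of these sets. Put
$$Q_i=\prod_{M\in\mathcal G_i}(1-z^{\omega M}),\qquad Q=Q_0Q_1\cdots Q_d .$$
The polynomial $Q$ has $O(1)$ factors, and all its exponents are multiples of $X$.

Fix $(j,u)$. By (B3), $\sum_{t\ge0}B(u-t,y_j-t)z^t=\sum_{m\in\mathcal M}\varphi_m$, where
$$\varphi_m=\sum_{t\ge0,\ t\equiv y_j\ (m)}c_m(u-t)z^t .$$
If $m\mid M$, then $(1-z^{\omega M})\varphi_m$ is a polynomial of degree less than $\omega M$ with at most $\omega M/m$ terms. Put
$$F^{(i)}_{j,u}=\sum_{m\in\mathcal A_i}\varphi_m\quad(1\le i\le d),\qquad F^{(0)}_{j,u}=F_{j,u}-\sum_{i=1}^dF^{(i)}_{j,u}.$$
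These series have the following two properties.

**(a)** $QF^{(0)}_{j,u}$ has $O(X^2)$ terms of degree less than $N$.

To see this, first take $m$ outside the holes with $m^+\le X_{d_0+1}$. There are $O(k^{|P|})$ such $m$. For each of them $1-z^{\omega m^+}$ is a factor of $Q$, so $Q\varphi_m$ has $O(X)$ terms.

If $m^+>X_{d_0+1}$, then $m>N/X$ by (10), so $m$ has a divisor in $(N/X,qN/X]$. The exponents below $N$ of all these $\varphi_m$ therefore lie in $O(k^{|P|})$ progressions, each with at most $X$ terms. Finally, only $O(X^{1/2})$ coefficients were deleted in forming $F_{j,u}$.

**(b)** For $1\le i\le d$, the series $Q_iF^{(i)}_{j,u}$ is a polynomial of degree $O(X_iX^{h+1})$. Its exponents are congruent to $y_j$ modulo $X_i$.

Indeed, each $m\in\mathcal A_i$ divides a number $m^+X^e$ in $(X_iX^h,X_iX^{h+1}]$, and that number lies in $\mathcal G_i$.

Put $g_{i,j,u}=Q_i^dF^{(i)}_{j,u}$. This polynomial also has the properties in (b).

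**Lemma 4.** *For every non-zero complex vector $(a_u)$, the polynomial $g=\sum_ua_ug_{i,j,u}$ has $\gg X^h$ non-zero coefficients, uniformly in $(a_u)$.*

*Proof.* Choose $u_0$ with $a_{u_0}\ne0$, and put $\ell=qX_i$. Let $\mathcal S$ be the set of vectors $s(u,0)$ with all entries positive. By (B3), for $m\in\mathcal M$ we can write
$$\psi(m):=\sum_ua_uc_{\ell m}(u-u_0)=\sum_{s\in\mathcal S}\lambda_s\prod_p|m|_p^{s_p}.$$
By (B2), only $u=u_0$ contributes to $\lambda_{s(0)}$, so $\lambda_{s(0)}\ne0$. Rescale so that $\max|\lambda_s|=1$. Then $\sum_m|\psi(m)|=O(1)$.

Let $Q^-$ be the product of the factors of $Q_i$ with $M\le X_iX^h$. Let $I$ be the set of integers $t\equiv u_0\pmod\omega$ in $[\tfrac12kX_iX^h,\ kX_iX^h)$. By (10), the other factors of $Q_i$ do not affect the coefficients $g_t$ for $t\in I$. Also $\min I>\deg(Q^-)^d$ for large $k$. So, writing $(Q^-)^d=\sum_nw_nz^n$, we have for $t\in I$
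$$g_t=\sum_nw_n\sum_{m:\ \ell m\in\mathcal A_i}\psi(m)\,\mathbf 1[t\equiv y_j+n\bmod \ell m]=O(1).$$

Let $\zeta$ be a root of unity of order $\ell q^e$, where $0\le e<|\mathcal S|$. For given $n$ and $m$, the relevant $t\in I$ form a progression with difference $\omega\ell m$. If $q^e\nmid m$, the sum of $\zeta^t$ over this progression is $O(1)$. If $q^e\mid m$, then $\zeta^t=\zeta^{y_j+n}$ on it. Hence
$$\sum_{t\in I}g_t\zeta^t=\zeta^{y_j}Q^-(\zeta)^d\,\frac{kX^h}{2\omega q}\sum_{\ell m\in\mathcal A_i,\ q^e\mid m}\frac{\psi(m)}m+O(1).$$

Each $M$ occurring in $Q^-$ is divisible by $X_i$ but not by $\ell$. So $\zeta^{\omega M}\ne1$ is a root of unity of bounded order, and $|Q^-(\zeta)|\gg1$.

Each fixed $m\in\mathcal M$ satisfies $\ell m\in\mathcal A_i$ for large $k$. So the last sum equals
$$\sum_{s\in\mathcal S}\lambda_sZ_s\vartheta_s^{\,e}+o(1),\qquad \vartheta_s=\prod_pp^{-s_p-1},\quad Z_s=\prod_p(1-p^{-s_p-1})^{-1}.$$
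The $\vartheta_s$ are distinct. By invertibility of the Vandermonde matrix, this sum has modulus $\gg1$ for some $e$. Thus $\sum_{t\in I}|g_t|\gg X^h$, and the lemma follows. ∎

### 5.4. An isolated block

Consider the polynomial
$$\Theta(z)=Q^d\sum_\gamma C_\gamma F^\gamma=\sum_\gamma C_\gamma\,Q^{d-|\gamma|}(QF)^\gamma .$$
Expand each factor $QF_{j,u}$ as $\sum_{i=0}^dQF^{(i)}_{j,u}$, and collect the products in which each of $i=1,\dots,d$ occurs. This gives
$$\Theta=Q_0^dW+R,\qquad W=\sum_{(j_1,u_1),\dots,(j_d,u_d)}\gamma!\,C_\gamma\prod_{i=1}^dg_{i,j_i,u_i},$$
where $\gamma$ records the multiplicities in the tuple $(j_i,u_i)_i$.

Each product contributing to $R$ involves at most $d-1$ different holes. By (b), all its factors from any one hole together have $O(X^{h+1})$ exponents, because these lie in $O(1)$ progressions of difference $X_i$ and that length. Using (a), we conclude that
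$$R\text{ has }O\big(X^{1+2d+(d-1)(h+1)}\big)=o(X^{dh})\text{ terms of degree less than }N.\tag{11}$$

Next, expand the $g_{i,j,u}$ into monomials. This writes $W$ as a sum of *clusters*
$$z^{t_1+\dots+t_d}C_{\mathbf j,\mathbf t}(z),\qquad C_{\mathbf j,\mathbf t}=\sum_{u_1,\dots,u_d}\gamma!\,C_\gamma\prod_i[z^{t_i}]g_{i,j_i,u_i}.$$
Here $\mathbf j\in J^d$, $t_i\equiv y_{j_i}\pmod{X_i}$ and $0\le t_i=O(X_iX^{h+1})$. Each $C_{\mathbf j,\mathbf t}$ has degree $O(X^{1/2})$.

For some $\mathbf j$, the array $(\gamma!\,C_\gamma(\alpha))_{u_1,\dots,u_d}$ is non-zero. By Lemma 4, contracting it with $([z^{t_1}]g_{1,j_1,u_1})_{u_1}$ leaves a non-zero array for $\gg X^h$ values of $t_1$. Repeat this for $t_2,\dots,t_d$. We find $\gg X^{dh}$ clusters with $C_{\mathbf j,\mathbf t}(\alpha)\ne0$.

Distinct clusters are more than $X$ apart. Indeed, let $i$ be the largest index at which $(j_i,t_i)\ne(j_i',t_i')$. Then $|t_i-t_i'|\ge X_{i-1}X^{h+2}$, by (6) if $j_i=j_i'$ and by (7) otherwise. The smaller indices contribute only $O(X_{i-1}X^{h+1})$.

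Modulo $X$, all the clusters lie in $O(1)$ intervals of length $O(X^{1/2})$, which start at the points $y_{j_1}+\dots+y_{j_d}$. So there are a constant $c\in(0,1)$ and an integer $n_0$ such that $[n_0,n_0+cX]+X\mathbb Z$ misses all these intervals. This set also misses the exponents of $Q_0^dW$.

For $n\in n_0+X\mathbb Z$, say that $n$ is *active* for a polynomial $\sum_tv_tz^t$ if
$$\sum_{n\le t<n+X}v_t\alpha^t\ne0 .$$
Each cluster lies in a single block $[n,n+X)$, and each block meets at most one cluster. So $W$ has $\gg X^{dh}$ active points. They are covered by $O(1)$ sets, one for each $\mathbf j$, and within each set all differences have the form
$$\sum_{i=1}^de_iX_i,\qquad e_i\in\mathbb Z,\quad e_i=O(X^{h+1}).\tag{12}$$

**Lemma 5.** *The polynomial $Q_0^dW$ has $\gg X^{dh}$ active points.*

*Proof.* We first show that, for large $k$, no number $aM$ with $M\in\mathcal G_0$ and $1\le a=O(1)$ has the form (12).

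Suppose that $aM=e_iX_i+\tau$, where $e_i\ne0$ and $\tau$ collects the terms of smaller index. Then $\tau=O(X_{i-1}X^{h+1})$. By (6), $|\tau|<2^{b_ik}$ and $aM\ge X_i/2$.

The valuations of $M$ are multiples of $k$. So some $p\in P$ has $\operatorname{ord}_pM\ge b_ik$, since otherwise $M\le X_i/X$. Then $p^{b_ik}\mid\tau$, and so $\tau=0$. Now $X_i\mid aM$, which forces $X_i\mid M$. Also $M=O(X_iX^{h+1})$, so $M\le X_iX^{h+1}$ by (10). Thus $M\in\mathcal A_i\cup\mathcal G_i$, contrary to $M\in\mathcal G_0$.

Now suppose that the active set of a polynomial $V$ is covered by $O(1)$ sets with differences of the form (12), and let $M\in\mathcal G_0$. By the pigeonhole principle and what we just proved, every progression of difference $\omega M$ in the active set has length $O(1)$. The first point of each maximal such progression is active for $(1-z^{\omega M})V$. So this multiplication reduces the number of active points by at most a constant factor.

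The new active set lies in the union of the old one and its translate by $\omega M$, so it has a covering of the same kind. Apply this to each of the $O(1)$ factors of $Q_0^d$. ∎

The degree of $Q_0^dW$ is $O(X_{d_0+1})=o(N)$. By Lemma 5 and (11), it has an active point $n<N-2X$ such that $R$ has no exponent in $[n,n+2X)$. Therefore
$$n\text{ is active for }\Theta,\text{ and }\Theta\text{ has no exponent in }[n',n'+cX]\text{ for }n'\in\{n,\,n+X\}.\tag{13}$$

### 5.5. The contradiction

Write $\Theta=\sum_t\theta_tz^t$. The $\theta_t$ are rational, with a common denominator $\Delta=e^{O(X^{1/2})}$, and $\sum|\theta_t|\le N^{O(1)}$. By (9), $\Theta(\alpha)=O(\alpha^N)$.

For $n'\in\{n,n+X\}$, consider the algebraic integer
$$\eta=\Delta\sum_{t<n'}\theta_t\Lambda^{n'-t}\in\mathbb Z[\Lambda].$$
The gap in (13) and the bound on $\Theta(\alpha)$ give $|\eta|\le e^{O(X^{1/2})}\alpha^{cX}$. The other conjugates of $\Lambda$ have modulus at most one. So the images of $\eta$ under the other embeddings of $\mathbb Q(\Lambda)$ have modulus at most $e^{O(X^{1/2})}$. For large $k$, the norm of $\eta$ has modulus less than one, and so $\eta=0$.

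Thus $\sum_{t<n'}\theta_t\alpha^t=0$ for both values of $n'$. Subtracting shows that $n$ is not active for $\Theta$, which contradicts (13). This proves algebraic independence.

In particular, every $\Phi(x)$ is transcendental, and $\Phi(x)\ne\Phi(x')$ when $x-x'\notin\mathbb Z$. If $\Phi(x+n)=\Phi(x)$ with $n\ge1$, then (3) would make $\Phi(x)$ algebraic. So $\Phi$ is injective. ∎
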